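# Exact M-brane Solutions at All Levels in the $E_{11}$ Current Algebra Formulation of M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the classical equations of the $E_{11}$ current algebra formulation of M-theory without truncating the algebra and with the back-reaction of the branes included. The M2- and M5-brane currents built from an embedding $X^a$ extend to a solution of the equations of motion and the conservation laws if and only if $X^a$ obeys the Nambu–Goto equation. The same holds for the Kaluza–Klein monopole and for exotic branes. Static M2–M5 systems are classified, and the current equations are shown to impose exactly the nonlinear self-duality of the M5-brane flux. We also analyze the supplementary algebraic condition of the formulation, which forces the worldvolume of a single brane to be a Lie group with a bi-invariant metric. When the brane current is replaced by a current at level five, 11d Minkowski space and all its Nambu–Goto submanifolds become exact solutions, with the supplementary condition included.

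## 1 Introduction

The basic extended objects of M-theory are the M2- and M5-branes, the electric and magnetic sources of 11d supergravity. The dynamics of a single brane is known from worldvolume field theory. In flat spacetime the bosonic M2-brane obeys the Nambu–Goto equation [1]. The M5-brane carries in addition a three-form flux subject to a nonlinear self-duality condition [2, 3]. These two facts provide a test for any other formulation of M-theory.

West has proposed that M-theory is governed by the Kac–Moody algebra $E_{11}$ and its vector representation $\ell_1$ [4]. Sugawara [5] combined this proposal with his theory of currents [6]. Shiba and Sugawara [7] then wrote down equations for the M2- and M5-brane currents and proposed solutions in terms of the brane coordinates. Their check uses equations truncated at low levels, neglects the brane terms in the connection equation, and imposes no equation on the coordinates. They also argued that static solutions exist for each brane alone and for an M5-brane wrapping an M2-brane.

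Two later papers develop this formulation. Funai and Sugawara [8] replaced the Poincaré algebra by $SO(10,2)$ and studied cosmology without brane currents. Glennon [9] derived a current algebra for rigid $E_{11}$ and pointed out that the natural invariant form on $E_{11}\ltimes\ell_1$ is degenerate. Brane dynamics has also been studied through nonlinear realizations [10] and duality-covariant worldvolume theories [11], which lead to different equations. To our knowledge, no brane solution of the untruncated equations of [7] has been established.

The formulation consists of equations of motion, conservation laws, and an algebraic supplementary condition. We prove the following results, each at all levels of the algebra.

(1) The brane currents of [7], suitably normalized, extend to an exact solution of the equations of motion and conservation laws if and only if the brane obeys the Nambu–Goto equation. The connection is given explicitly. One proof covers the M2-brane, the M5-brane, the Kaluza–Klein monopole and the exotic branes (Sec. 4).

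(2) We find all static solutions with vanishing connection whose M2- and M5-brane currents lie along a six-dimensional worldvolume. They are precisely the nonlinearly self-dual fluxes of [2]. This corrects and extends the wrapped solution of [7] (Sec. 3.2).

(3) A current at level five cancels the cosmological term and gives a Poincaré-invariant 11d vacuum (Sec. 3.3).

(4) The solutions in (2) and (3) obey the supplementary condition. The curved solutions in (1) obey only its trace. If the full condition is imposed on the single-brane ansatz, with an arbitrary connection, the allowed worldvolumes are exactly the Lie groups with bi-invariant Lorentzian metric (Sec. 5.2).

Throughout, the currents are classical fields. We make no claim about the existence of the quantum theory.

## 2 $E_{11}$ current algebra

### 2.1 Formulation

Let $\mathfrak k$ be the subalgebra of $E_{11}$ fixed by the Lorentzian Cartan involution. Its level-zero part is $so(1,10)$, acting as $K_{ab}P_c=\eta_{bc}P_a-\eta_{ac}P_b$. We split the current of [7] as $\Omega_\mu=A_\mu+E_\mu$, where

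$$
\begin{aligned}
A_\mu&=k_\mu^{ab}K_{ab}+B_\mu^{abc}S_{abc}+\cdots\in\mathfrak k,\\
E_\mu&=e_\mu^aP_a+W_\mu^{ab}Z_{ab}+W_\mu^{abcde}Z_{abcde}+\cdots\in\ell_1 .
\end{aligned}\tag{2.1}
$$

As in [7], the currents live on a worldvolume $\Sigma$ of dimension $d\le 11$, with Lorentzian metric $g_{\mu\nu}=\eta_{ab}e^a_\mu e^b_\nu$. We take them to be smooth with finitely many nonzero components. The equations are imposed along every generator.

The Schwinger term and the energy-momentum tensor contain a metric $\eta^{AB}$. We take it to be the sum of the invariant form $(\cdot|\cdot)$ on $\mathfrak k$ and the standard $\mathfrak k$-invariant form $\langle\cdot,\cdot\rangle$ on $\ell_1$ [12], with $\langle P_a,P_b\rangle=\eta_{ab}$. Their relative normalization will not matter. Appendix A gives the conventions and two standard facts, (F1) and (F2), about roots and weights.

Define an antisymmetric product $\ell_1\times\ell_1\to\mathfrak k$ by

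$$
(u\times v\,|\,\xi)=\langle u,\xi v\rangle\qquad\text{for all }\xi\in\mathfrak k. \tag{2.2}
$$

We have $\mathfrak k=\bigoplus_{\rho>0}\mathfrak k_\rho$, summed over positive roots, and distinct weight spaces of $\ell_1$ are orthogonal. This gives the following rule, which lets us treat all levels at once.

**Selection rule.** For weight vectors $u$ and $v$, the number $\langle u,\xi v\rangle$ depends only on the component of $\xi$ in $\mathfrak k_\rho$, where $\pm\rho$ is the difference of the two weights. It vanishes if the difference is not a root, and in particular if its squared length exceeds 2.

For example, if $a\ne b$, then $P_a\times P_b$ is a nonzero multiple of $K_{ab}$, which is not null.

### 2.2 Equations of motion for currents

The equations follow from $-i\partial_\mu J_\nu^A=[P_\mu,J_\nu^A]$, where $P_\mu$ is bilinear in the currents [5, 7]. The Schwinger term in the commutator produces $\partial_\nu J^A_\mu$, and the structure constants produce a bilinear term. After a constant is absorbed into the currents, the result is

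$$
\partial_\mu J_\nu^A-\partial_\nu J_\mu^A=f^{BA}{}_C\,J_{\mu B}J_\nu^C=\eta\big(\Omega_\nu,[\Omega_\mu,G^A]\big). \tag{2.3}
$$

For a generator $G^A=\xi\in\mathfrak k$, the right-hand side equals $(E_\mu\times E_\nu-[A_\mu,A_\nu]\,|\,\xi)$. For $G^A=v\in\ell_1$ it equals $-\langle A_\mu E_\nu,v\rangle$, because $\ell_1$ is abelian. The part antisymmetric in $\mu,\nu$ gives the equations of motion

$$
\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]=E_\mu\times E_\nu, \tag{2.4}
$$

$$
dE+\tfrac12A\wedge E=0. \tag{2.5}
$$

They are accompanied by the conservation laws

$$
\nabla^\mu A_\mu=0,\qquad\nabla^\mu E_\mu=0, \tag{2.6}
$$

where $\nabla$ is the Levi-Civita derivative of $g$, acting on the index $\mu$ only. The symmetric part of (2.3) is the supplementary condition

$$
A_\mu E_\nu+A_\nu E_\mu=0. \tag{2.7}
$$

Equations (2.4)–(2.6) are the all-level form of the equations listed in [7]. With $A=2\omega$, their lowest components contain $de+\omega\wedge e$ and $d\omega+2\,\omega\wedge\omega$, including the relative factor of two emphasized there. We work directly with (2.3) and do not use the individual higher-level coefficients printed in [7].

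## 3 M-brane solutions in flat spacetime ($A_\mu=0$)

Let $I\subset\{0,\dots,10\}$ be a set of directions containing $0$, and let $\alpha,\gamma,\delta,\kappa$ run over $I$. We call constant vectors $T_\alpha=P_\alpha+(\text{higher levels})$ a *commuting frame* if

$$
T_\alpha\times T_\gamma=0. \tag{3.1}
$$

The static currents $A=0$, $E=dx^\alpha T_\alpha$ solve (2.4)–(2.7) exactly when (3.1) holds.

A commuting frame also gives non-static solutions. For any timelike immersion $X:\Sigma\to\mathbb R^I$, the currents

$$
A=0,\qquad E=dX^\alpha\,T_\alpha \tag{3.2}
$$

satisfy (2.4), (2.5) and (2.7). The conservation laws reduce to the Nambu–Goto equation $\Box X^\alpha=0$, where $\Box$ is the Laplacian of the induced metric.

### 3.1 M2-brane, M5-brane and exotic branes

Branes are labelled by real roots of $E_{11}$ [13]. Let $\beta=\sum_a n_a\varepsilon_a$ be a real root of positive level with $n_0=1$, and set

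$$
I=\{a:n_a=1\},\qquad I'=\{a:n_a=0\},\qquad d=|I|\ge2.
$$

These are the worldvolume and transverse directions. The index $i$ runs over $I'$. Some examples are:

| Brane | $(n_a)$ | Level |
|---|---|---|
| M2 | $(1^3,0^8)$ | 1 |
| M5 | $(1^6,0^5)$ | 2 |
| Kaluza–Klein monopole | $(1^7,2,0^3)$ | 3 |
| $5^3$ | $(1^6,2^3,0^2)$ | 4 |
| M9 | $(1^9,3,0)$ | 4 |
| $2^6$ | $(1^3,2^6,0^2)$ | 5 |

Since $n_0$ is odd, $\mathfrak k_\beta$ is spanned by $S=x_\beta+x_{-\beta}$. The weight $\pi_\alpha$ of $P_\alpha$ satisfies $(\pi_\alpha,\beta)=-1$. By (F2), $P_\alpha$ and $Z_\alpha:=x_\beta P_\alpha$ form a doublet:

$$
SP_\alpha=Z_\alpha,\qquad SZ_\alpha=P_\alpha,\qquad\langle Z_\alpha,Z_\gamma\rangle=-\eta_{\alpha\gamma}. \tag{3.3}
$$

The last relation follows from the invariance of $\langle\cdot,\cdot\rangle$ under $S$.

If $n_a=n_b$ with $a\neq b$, the vectors $\beta\pm(\varepsilon_a-\varepsilon_b)$ have squared length 4 and are not roots. Hence $S$ commutes with $so(I)\oplus so(I')$, and $Z_\alpha$ transforms under this algebra in the same way as $P_\alpha$.

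Consider

$$
T_\alpha=P_\alpha+\lambda Z_\alpha. \tag{3.4}
$$

For M2 and M5 this is the ansatz $W^{ab}\propto\epsilon^{abc}e_c$ and $W^{abcde}\propto\epsilon^{abcdef}e_f$ of [7]. Similar combinations occur in the duality relations of [10, 14].

Let $\alpha\ne\gamma$. The weights of $P_\alpha$ and $Z_\gamma$ differ by a vector of squared length 4, so $P_\alpha\times Z_\gamma=0$. Only $\xi=K_{\alpha\gamma}$ contributes to $\langle Z_\alpha,\xi Z_\gamma\rangle$, and for this generator

$$
\langle SP_\alpha,\xi SP_\gamma\rangle=-\langle S^2P_\alpha,\xi P_\gamma\rangle=-\langle P_\alpha,\xi P_\gamma\rangle .
$$

Therefore, in the full algebra,

$$
T_\alpha\times T_\gamma=(1-\lambda^2)\,P_\alpha\times P_\gamma. \tag{3.5}
$$

A static solution exists exactly for $\lambda=\pm1$, the brane and the antibrane. The factor $1-\lambda^2$ corresponds to the factors $1-V^2/4$ and $1-H^2/4$ of [7]. Equation (3.5) shows that no source appears at any higher level.

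### 3.2 M5-brane wrapping M2-branes

Now take $I=\{0,\dots,5\}$, and let $Z_\alpha$ and $S$ be those of the M5-brane. The most general frame with M2- and M5-brane currents along $I$ is

$$
T_\alpha=P_\alpha+\tfrac12H_\alpha{}^{\gamma\delta}Z_{\gamma\delta}+M_\alpha{}^\gamma Z_\gamma. \tag{3.6}
$$

We normalize $Z_{12}$ to unit length. The $90+36$ real constants $H$ and $M$ are arbitrary. In particular, $H$ is not assumed to be a three-form.

**Theorem 1.** *The frame (3.6) is commuting if and only if*

$$
H_{\alpha\gamma\delta}=4(m^{-1})_\alpha{}^\kappa h_{\kappa\gamma\delta},\qquad M=\pm(2m^{-1}-1),\qquad m_\alpha{}^\gamma=\delta_\alpha^\gamma-2h_{\alpha\delta\kappa}h^{\gamma\delta\kappa}, \tag{3.7}
$$

*for a real three-form $h$ with $*h=\pm h$ and $\det m\neq0$.*

The orientation is fixed in the proof. Up to the normalization of $H$, the first relation is the nonlinear self-duality condition of Howe, Sezgin and West, who showed that it makes $H$ totally antisymmetric [2].

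*Proof.* The generators in (3.6) span the $\mathbf{27}$ of the $E_6$ subalgebra associated with $I$. By the selection rule, only $\mathfrak k_6=\mathfrak k\cap E_6$ contributes to (3.1). This algebra is $usp(4,4)$ [15], and the $\mathbf{27}$ is the traceless antisymmetric square of its eight-dimensional representation.

We use the usual spinor realization [4] by $8\times8$ gamma matrices, with $\Gamma_*=\Gamma_{012345}$ and $\Gamma_*^2=1$:

$$
K_{\alpha\gamma}=\tfrac12\Gamma_{\alpha\gamma},\qquad S_{\alpha\gamma\delta}\propto\Gamma_{\alpha\gamma\delta},\qquad S=\tfrac12\Gamma_* .
$$

Charge conjugation gives a symplectic form on $\mathbb C^8$ for which the $\Gamma_\alpha$ are self-adjoint. Products of rank $0,1,4,5$ are then self-adjoint, and those of rank $2,3,6$ are anti-self-adjoint. The latter span $\mathfrak k_6$. The $\mathbf{27}$ consists of the traceless self-adjoint matrices, on which $\mathfrak k_6$ acts by commutators.

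The generator $P_\alpha$ is the Lorentz vector annihilated by $S_{\gamma\delta\kappa}$ whenever $\alpha\notin\{\gamma,\delta,\kappa\}$. Up to an overall scale and the sign convention for $Z_{\gamma\delta}$, this gives

$$
P_\alpha=\Gamma_*\Gamma_\alpha,\qquad Z_\alpha=\Gamma_\alpha,\qquad Z_{\gamma\delta}=\Gamma_*\Gamma_{\gamma\delta},\qquad\langle u,v\rangle=-\tfrac18\operatorname{tr}(uv).
$$

Since $\operatorname{tr}(u[\xi,v])=\operatorname{tr}(\xi[v,u])$, condition (3.1) says that the six matrices $T_\alpha$ commute. By the lemma in Appendix B, this holds exactly when their complex span is $\Lambda^2L$, the space of self-adjoint matrices with image in a Lagrangian subspace $L\subset\mathbb C^8$.

The eigenspaces $L_\pm$ of $\Gamma_*$ are Lagrangian, and $\Lambda^2L_\pm$ is spanned by $Z_\alpha\pm P_\alpha$. Suppose that $L$ contained nonzero vectors $v_+\in L_+$ and $v_-\in L_-$. Then $v_+\wedge v_-$ would commute with $\Gamma_*$ and so would have no $P$ component. No nonzero combination of the $T_\alpha$ has this property. Thus $L$ is transverse to $L_-$ or to $L_+$.

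In the first case $L=(1+f)L_+$, where $f$ maps $L_+$ to $L_-$ and annihilates $L_-$. The subspace $L$ is Lagrangian exactly when $f$ is anti-self-adjoint. Hence

$$
f=-\tfrac1{3!}h^{\alpha\gamma\delta}\Gamma_{\alpha\gamma\delta},\qquad\Gamma_*f=-f=-f\Gamma_*,\qquad f^2=0.
$$

We choose the orientation so that $\Gamma_*f=-f$ means $*h=h$. The space $\Lambda^2L$ is spanned by the matrices $(1+f)(P_\alpha+Z_\alpha)(1-f)$.

Using $\{f,\Gamma_\alpha\}=-h_\alpha{}^{\gamma\delta}\Gamma_{\gamma\delta}$, the term linear in $f$ is

$$
2[f,\Gamma_\alpha]=-2\Gamma_*\{f,\Gamma_\alpha\}=2h_\alpha{}^{\gamma\delta}Z_{\gamma\delta}.
$$

The quadratic term is $-2f\Gamma_\alpha f=-2\{f,\Gamma_\alpha\}f$. It lies in $\Lambda^2L_-$, and its rank-one part is $2h_{\alpha\delta\kappa}h^{\gamma\delta\kappa}\Gamma_\gamma$. It therefore equals $(1-m)_\alpha{}^\gamma(Z_\gamma-P_\gamma)$. Altogether,

$$
(1+f)(P_\alpha+Z_\alpha)(1-f)=m_\alpha{}^\gamma P_\gamma+2h_\alpha{}^{\gamma\delta}Z_{\gamma\delta}+(2-m)_\alpha{}^\gamma Z_\gamma. \tag{3.8}
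$$

This span has a basis of the form (3.6) exactly when $m$ is invertible. Multiplying by $m^{-1}$ gives (3.7) with the upper sign. If $H$ and $M$ are real, so are $m$ and $h=mH/4$, and the converse is clear. The second case follows by replacing $\Gamma_*$ with $-\Gamma_*$ in the calculation, and gives the lower sign. ∎

For an M2-brane along $0,4,5$, take $h_{045}=\frac12\tan(\vartheta/2)$ with $0\le\vartheta<\pi/2$, together with its dual component. Then

$$
H_{045}=\sin\vartheta,\qquad|H_{123}|=\tan\vartheta,\qquad
M=\begin{cases}\cos\vartheta&\text{along }0,4,5,\\ \sec\vartheta&\text{along }1,2,3.\end{cases} \tag{3.9}
$$

This is the current algebra counterpart of the M2–M5 bound state [16]. The rotation of the two branes into each other by a three-index generator was discussed in [17].

The component $H_{123}$, which is absent in [7], is necessary. If only $H_{045}$ were nonzero, then $h=mH/4$ would have only a $045$ component, and self-duality would force $h=0$.

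### 3.3 An eleven-dimensional vacuum

The frame $T_a=P_a$ is not commuting. Its product $P_a\times P_b$ is the cosmological term of [7]. We now cancel this term without breaking Lorentz invariance.

**Theorem 2.** *There is a Lorentz vector $U_a$ at level five of $\ell_1$ such that $T_a=P_a+U_a$, with $a=0,\dots,10$, is a commuting frame.*

*Proof.* In the notation of Appendix A, consider the weights

$$
q^{(\ell)}=(\ell-1,\,1^{2\ell},\,0^{10-2\ell}),\qquad\ell=0,\dots,5 .
$$

The first is the weight of $P_0$. For $\ell\le4$, the weight $q^{(\ell)}$ has inner product $-1$ with the root $\varepsilon_0+\varepsilon_{2\ell+1}+\varepsilon_{2\ell+2}$, and adding this root gives $q^{(\ell+1)}$. By (F2) there is an extremal vector $v_0$ of weight $q=(4,1^{10})$. It is a highest weight vector for $sl(11)$ and generates a symmetric tensor $Z^{(abc)}$. This tensor appears in the level-five list of [10].

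The weights of $v_0$ and $P_a$ differ by a vector of squared length $2+2q_a\ge4$. Hence $v_0$ is orthogonal to $xP_a$ for every $x\in E_{11}$ and every $a$. The span of the vectors $xP_a$ is $sl(11)$-invariant, and so is its orthogonal complement. It follows that $P_a\times Z^{(bcd)}=0$.

Put $U_a=N\eta_{ab}\eta_{cd}Z^{(bcd)}$. Every term of $U_1$ has odd $q_0$, so $\langle U_1,U_1\rangle<0$ by (A.2). By Lorentz invariance we can choose a real $N$ such that $\langle U_a,U_b\rangle=-\eta_{ab}$.

All the $U_a$ lie at the same level, so only $\xi\in so(1,10)$ contributes to $\langle U_a,\xi U_b\rangle$. For such $\xi$ this number equals $-\langle P_a,\xi P_b\rangle$. Thus $U_a\times U_b=-P_a\times P_b$, and $T_a\times T_b=0$. ∎

The currents $A=0$, $E=dx^a(P_a+U_a)$ describe 11d Minkowski space. By (3.2), every timelike Nambu–Goto submanifold of $\mathbb R^{1,10}$, of any dimension, also gives a solution of all of (2.4)–(2.7). In these solutions the level-five current takes the place of $W^{ab}$ or $W^{abcde}$.

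## 4 M-brane solutions in curved spacetime ($A_\mu\neq0$)

We now let a brane bend while carrying its own current. That current is in general not closed, so a connection is required.

### 4.1 Equations for currents

Let $\beta$ be as in Sec. 3.1, and let $X:\Sigma\to\mathbb R^{I\cup I'}$ be a timelike immersion of dimension $d=|I|$. For M2 and M5 the target is all of $\mathbb R^{1,10}$. Locally, choose an orthonormal coframe $\theta^\alpha$ and a proper orthochronous Lorentz transformation $O(x)$ of the target such that $dX^aP_a=\theta^\alpha\,OP_\alpha$. Decompose

$$
O^{-1}dO=Q+b,\qquad Q\in so(I)\oplus so(I'),\qquad b=\theta^\delta b_\delta,\qquad b_\delta=b^i{}_\delta{}^\gamma K_{i\gamma}. \tag{4.1}
$$

The identity $d^2X=0$ gives

$$
d\theta^\alpha+Q^\alpha{}_\gamma\wedge\theta^\gamma=0,\qquad b^i{}_{\delta\gamma}=b^i{}_{\gamma\delta}. \tag{4.2}
$$

Thus $b$ is the second fundamental form. Its trace $\mathcal H^i=b^i{}_\gamma{}^\gamma$ satisfies $\Box X^aP_a=\mathcal H^i\,OP_i$.

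Let $D$ be the covariant derivative defined by $Q$. The flatness of $Q+b$ gives the Gauss–Ricci and Codazzi equations

$$
dQ+Q\wedge Q+b\wedge b=0,\qquad Db=0. \tag{4.3}
$$

We also need the action of $K_{i\gamma}$ on the frame (3.4):

$$
K_{i\gamma}T_\delta=\eta_{\gamma\delta}P_i+\lambda N_{i\gamma\delta},\qquad N_{i\gamma\delta}:=K_{i\gamma}Z_\delta=-N_{i\delta\gamma}. \tag{4.4}
$$

To prove the antisymmetry, note that the weight of $Z_0$ is orthogonal to $\varepsilon_0-\varepsilon_i$. By (F2), $K_{i0}Z_0=0$. Covariance under $so(I)$ then gives $u^\gamma u^\delta N_{i\gamma\delta}=0$ for every timelike $u$, and hence for every $u$.

For $\gamma\neq\delta$, (F2) also shows that $N_{i\gamma\delta}$ is a nonzero extremal vector of weight $\pi_\delta+\beta+\varepsilon_i-\varepsilon_\gamma$.

### 4.2 Solutions of M-branes

Our ansatz, with constant $\lambda$, is

$$
E=\theta^\alpha\,O\,(P_\alpha+\lambda Z_\alpha),\qquad A=-2\,O\,b\,O^{-1}. \tag{4.5}
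$$

It does not depend on the choice of oriented frame. Equivalently, $A=\sigma^{-1}d\sigma$, where $\sigma(x)$ is the reflection in the tangent plane.

For the M2-brane, (4.5) reads

$$
e^a_\mu=\partial_\mu X^a,\qquad W_\mu^{ab}\propto\frac{\lambda}{\sqrt{-g}}\,e_{\mu c}\,\epsilon^{\nu\rho\sigma}\partial_\nu X^a\partial_\rho X^b\partial_\sigma X^c ,
$$

and the M5-brane current has the analogous form. These are the brane currents of [7] with a normalized volume form. The charge currents $B$ vanish. This agrees with their expression in [7] as covariant derivatives of the volume form, which is parallel for $\omega=A/2$.

**Theorem 3.** *The currents (4.5) satisfy (2.5) for every immersion $X$. They satisfy (2.4) if and only if $\lambda=\pm1$. They satisfy (2.6) if and only if*

$$
\partial_\mu\big(\sqrt{-g}\,g^{\mu\nu}\partial_\nu X^a\big)=0. \tag{4.6}
$$

*If (4.6) fails, no other choice of $A$ makes this $E$ a solution.*

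*Proof.* In the moving frame we have

$$
O^{-1}\big(d+\tfrac12A\big)O=d+Q,\qquad O^{-1}(d+A)\,O=d+Q-b. \tag{4.7}
$$

Since $Q$ commutes with $S$, it acts on $T_\alpha$ as it does on $P_\alpha$. By (4.2),

$$
dE+\tfrac12A\wedge E=(d\theta^\alpha+Q^\alpha{}_\gamma\wedge\theta^\gamma)\,OT_\alpha=0 .
$$

Equations (4.3) are unchanged under $b\to-b$. Hence $Q-b$ is flat, and so is $A$. Equation (2.4) reduces to $E_\mu\times E_\nu=0$, which by (3.5) is equivalent to $\lambda^2=1$.

For a one-form $F=\theta^\delta\,OF_\delta$ with values in any Lorentz module,

$$
\nabla^\mu F_\mu=O\,(D^\delta F_\delta+b^\delta F_\delta).
$$

For $F=E$ the first term vanishes. In the second, the symmetry of $b^{i}{}_{\delta\gamma}$ removes the antisymmetric term in (4.4). Thus

$$
\nabla^\mu E_\mu=\mathcal H^i\,OP_i. \tag{4.8}
$$

For $F=A$ the second term is proportional to $[b^\delta,b_\delta]=0$. The Codazzi equation gives $D^\delta b^i{}_{\delta\gamma}=D_\gamma\mathcal H^i$, so

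$$
\nabla^\mu A_\mu=-2\,(D^\gamma\mathcal H^i)\,OK_{i\gamma}O^{-1}. \tag{4.9}
$$

The two divergences vanish together exactly when $\mathcal H^i=0$, which is (4.6). Equation (4.8) does not involve $A$, and this proves the last statement. ∎

Equation (4.9) is a form of the Ruh–Vilms theorem on harmonic Gauss maps [18]. The use of $\sigma^{-1}d\sigma$ is familiar from symmetric-space sigma models [19]. The new point is that half of this flat connection transports the brane currents, and one half is the coefficient required by (2.5).

The construction also gives moving M2–M5 bound states. Let $\Sigma$ be the product of a timelike and a spacelike three-dimensional submanifold, lying in orthogonal subspaces of $\mathbb R^{1,10}$, each with zero mean curvature. Use the frame (3.9) in (4.5). Then $Q$ lies in $so(1,2)\oplus so(3)\oplus so(5)$, which preserves $H$ and $M$, so (2.4) and (2.5) follow as before. The tensor $b^i{}_{\delta\gamma}$ is block diagonal, $M$ is a scalar on each block, and $H$ is totally antisymmetric. Hence (4.8) and (4.9) are unchanged, and (2.6) holds.

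## 5 Geometric equations and discussion of solutions

### 5.1 The Einstein-like equation

On the solutions of Sec. 4, equation (2.4) with $\omega=A/2$ reads

$$
d\omega+\omega\wedge\omega=-\omega\wedge\omega .
$$

The right-hand side is the extra term that [7] interprets as gravitational energy. By (4.7), this equation is the first equation in (4.3). The extra term is therefore the square of the extrinsic curvature, and its trace gives $R_{\gamma\delta}=-b^i{}_{\gamma\kappa}\,b^i{}_\delta{}^\kappa$.

Time-dependent worldvolumes need no further currents. Embed an M5-brane in $\mathbb R\times\mathbb C^5$ as a product of three circles of radius $a(\tau)$ and two circles of radius $r(\tau)$. Here $\tau$ is proper time, so $\dot X^0=(1+3\dot a^2+2\dot r^2)^{1/2}$. The spatial components of (4.6) are

$$
\ddot a+\Big(\frac{3\dot a}a+\frac{2\dot r}r\Big)\dot a+\frac1a=0,\qquad
\ddot r+\Big(\frac{3\dot a}a+\frac{2\dot r}r\Big)\dot r+\frac1r=0. \tag{5.1}
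$$

The time component follows because $\Box X$ is normal to the brane. Initial data with $\dot a>0$ and $\dot r$ sufficiently negative give $\ddot a>0$. For an interval of time, three directions then undergo accelerated expansion while two contract.

### 5.2 The supplementary condition

The solutions of Theorem 3 satisfy $A^\mu E_\mu=-2\,\Box X^aP_a=0$. This trace of (2.7) is what is needed to drop the connection from the conservation laws in [7]. The full condition (2.7) is much stronger, and we now solve it for the single-brane ansatz.

**Theorem 4.** *Let $d\ge3$ and $E=\theta^\alpha\,O(P_\alpha+\lambda Z_\alpha)$. The coframe $\theta^\alpha$, the Lorentz transformation $O(x)$ of $\mathbb R^{I\cup I'}$ and the function $\lambda(x)$ are arbitrary, and $e^a$ need not be closed. Locally, a $\mathfrak k$-valued $A$ solving (2.4)–(2.7) exists if and only if:*

1. *$\lambda=\pm1$;*
2. *the plane spanned by the $OP_\alpha$ is constant, so that $O$ can be taken constant;*
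3. *with $O$ constant, $\theta^\alpha$ is the Maurer–Cartan form of a Lie group on which $\eta_{\alpha\gamma}\theta^\alpha\theta^\gamma$ is bi-invariant.*

*Proof.* We prove necessity in three steps.

*Step 1.* Take any two coordinates $x^1,x^2$ and put $y=A_1E_2$. Equations (2.5) and (2.7) give

$$
A_1E_1=A_2E_2=0,\qquad A_2E_1=-y,\qquad\partial_1E_2-\partial_2E_1=-y .
$$

Differentiating the first two relations and using invariance of the form, we find

$$
\langle E_1,(\partial_1A_2)E_2\rangle=-\langle y,\partial_1E_2\rangle,\qquad
\langle E_1,(\partial_2A_1)E_2\rangle=-\langle y,\partial_2E_1\rangle .
$$

The difference of these is $\langle y,y\rangle$, while $\langle E_1,[A_1,A_2]E_2\rangle=-\langle y,y\rangle$. Equation (2.4) therefore implies

$$
(E_1\times E_2\,|\,E_1\times E_2)=0. \tag{5.2}
$$

At a given point, choose the two coordinate directions along frame vectors. Since $P_\alpha\times P_\gamma$ is not null, (3.5) gives $\lambda^2=1$. In particular $\lambda$ is constant and $ST_\alpha=\lambda T_\alpha$.

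*Step 2.* Let $\Pi$ be the projection onto the weight spaces of the $P_i$ and the $N_{i\gamma\delta}$. A difference between one of these weights and $\pi_\alpha$ or $\pi_\alpha+\beta$ either has squared length 4 or is $\pm\rho$ or $\pm(\beta-\rho)$, with $\rho$ of the form $\varepsilon_\gamma-\varepsilon_i$. Hence only the components of $\xi$ along $K_{i\gamma}$ and $[S,K_{i\gamma}]$ contribute to $\Pi\,\xi T_\delta$.

The weights of $P_i$ and $N_{i\gamma\delta}$ are orthogonal to $\beta$, so $S$ annihilates these vectors by (F2). By (4.4),

$$
[S,K_{i\gamma}]T_\delta=-\lambda K_{i\gamma}T_\delta .
$$

Thus for each $\xi\in\mathfrak k$ there is a combination $\bar\xi$ of the $K_{i\gamma}$ such that $\Pi\,\xi T_\delta=\bar\xi T_\delta$ for all $\delta$.

Define $b$ by (4.1), and let $\bar A$ correspond in this way to $O^{-1}AO$. Applying $\Pi O^{-1}$ to (2.5) and (2.7) shows that

$$
(b+\tfrac12\bar A)_\gamma T_\delta\ \text{ is symmetric in }\gamma,\delta,\qquad
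\bar A_\gamma T_\delta\ \text{ is antisymmetric in }\gamma,\delta .
$$

For fixed $i$, a family $\zeta_\gamma=\zeta_\gamma{}^\kappa K_{i\kappa}$ defines an endomorphism $\zeta$ of $\mathbb R^I$. Identify the $N_{i\gamma\delta}$ with basis bivectors. Then (4.4) reads

$$
\zeta_uT_v=\eta(\zeta u,v)\,P_i+\lambda\,\zeta u\wedge v .
$$

If this is antisymmetric in $u,v$, then $\zeta v\wedge v=0$ and $\eta(\zeta v,v)=0$ for all $v$. The first condition makes $\zeta$ a scalar, and the second makes it zero.

If it is symmetric, then $\zeta u\wedge v=\zeta v\wedge u$. Wedging with $u$ gives $\zeta u\wedge v\wedge u=0$ for all $v$. Since $d\ge3$, we get $\zeta u\wedge u=0$, so $\zeta$ is again a scalar. The symmetry then forces $\zeta=0$.

It follows that $\bar A=0$ and $b=0$. The plane is constant, and we may take $O=1$ after a rigid Lorentz transformation and a change of coframe.

*Step 3.* Now $A_\mu E_\nu=-(d\theta^\alpha)_{\mu\nu}T_\alpha$. Hence $A$ preserves the span of the $T_\alpha$, and we write $AT_\gamma=c^\alpha{}_\gamma T_\alpha$.

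The matrix $c$ is read off by pairing with $P_\alpha-\lambda Z_\alpha$. By the selection rule, only the $K_{\alpha\gamma}$ and $S$ components of $A$ contribute. Thus $c$ is a Lorentz generator plus a multiple of the identity. Condition (2.7) says $c_vv=0$. This removes the multiple of the identity and makes $\eta(c_uv,w)$ totally antisymmetric.

Let $\partial_u$ be the vector field with constant frame components $u$. Then $[\partial_u,\partial_v]=\partial_{c_uv}$. Put $\mathcal J=c_uc_vw+c_vc_wu+c_wc_uv$. Since $E_\mu\times E_\nu=0$, the connection $c$ is flat, which gives

$$
(\partial_uc_v)w+(\partial_vc_w)u+\mathcal J=0 .
$$

The Jacobi identity for vector fields gives

$$
(\partial_uc_v)w+(\partial_vc_w)u+(\partial_wc_u)v+\mathcal J=0 .
$$

Subtracting shows that $c$ is constant, and then $\mathcal J=0$. So $c$ defines a Lie algebra with invariant metric $\eta$, and $\theta$ is its Maurer–Cartan form.

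Conversely, given such a group and $\lambda=\pm1$, take $O=1$ and $A=\mathrm{ad}_\theta\in so(I)$. The Maurer–Cartan equation and (3.5) give (2.4) and (2.5). Antisymmetry of the bracket gives (2.7). The forms $\theta^\alpha$ are dual to Killing vectors and so are divergence free, which gives (2.6). ∎

The frames in Step 3 are absolute parallelisms of the kind studied by Cartan, Schouten and Wolf [20]. For the M2-brane, $c$ is a multiple of $\epsilon$, and the worldvolume is locally $\mathbb R^{1,2}$ or $AdS_3$. For the M5-brane the possible groups are listed in [21]. They include $AdS_3\times S^3$ and plane waves.

All these worldvolumes have a timelike Killing vector of unit length. If $e^a=dX^a$, then $c=0$ and the brane is a plane. Bent branes therefore require either weakening (2.7), as in Theorem 3, or going beyond the single-brane ansatz, as in Theorem 2.

## 6 Concluding remarks

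We have obtained exact brane solutions of the $E_{11}$ current equations. The connection equation fixes the strength of the brane current and imposes the nonlinear self-duality of a static flux. The conservation laws give the Nambu–Goto equation.

The metric $\eta^{AB}$ is invariant under $\mathfrak k$ but not under $\ell_1$, in line with the observation of [9]. This is the origin of both the factor $\frac12$ in (2.5) and the condition (2.7). Theorems 3 and 4 are specific to these equations.

The solutions of Secs. 3.1 and 3.2 do not depend on this feature. They also solve the current equations of the involution-invariant subalgebra of $E_{12}$, which has a nondegenerate invariant form. An extension to $E_{12}$ was suggested in [7, 8]. There $\ell_1$ is the degree-one subspace, and the bracket of $u-u^\dagger$ with $v-v^\dagger$ is a multiple of $u\times v$ plus terms of degree $\pm2$. The weights $w,w'$ in those solutions are extremal and obey $(w-w')^2\le4$. The corresponding roots of $E_{12}$ have a sum of squared length $8-(w-w')^2\ge4$, so the terms of degree $\pm2$ vanish. The constant currents therefore commute in $E_{12}$, and are flat and conserved.

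Three problems remain open.

(1) We have treated only constant M5-brane flux, on flat or product worldvolumes. A general varying flux is not covered.

(2) Theorem 4 assumes the single-brane form of $E$. Theorem 2 shows that higher currents give further solutions, and we have not classified them.

(3) We do not know whether the curved solutions of Sec. 4, or the vacuum of Sec. 3.3, have counterparts in the $E_{12}$ theory.

## Appendix A Notations

A root of $E_{11}$ at level $\ell$ is written $\rho=\sum_{a=0}^{10}n_a\varepsilon_a$, with $\sum_an_a=3\ell$. The $gl(11)$ generators have roots $\varepsilon_a-\varepsilon_b$, and $R^{abc}$ has root $\varepsilon_a+\varepsilon_b+\varepsilon_c$.

A weight of $\ell_1$ at level $\ell$ is written $w=\sum_a(q_a+\frac12)\varepsilon_a$, with $\sum_aq_a=3\ell-1$. The weight $\pi_a$ of $P_a$ has $q_b=-\delta_{ab}$. For a root $\rho'$ at level $\ell'$,

$$
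(\rho,\rho')=\sum_an_an'_a-\ell\ell',\qquad(w,\rho')=\sum_aq_an'_a-\ell\ell'. \tag{A.1}
$$

A weight is *extremal* if it is Weyl conjugate to $\pi_0$. We use the following facts from [22, Chs. 3, 5 and 11].

**(F1)** Every root has squared length at most 2. Roots of squared length 2 are real and have multiplicity one. For these, $x_{\pm\rho}$ denote the standard $sl(2)$ generators.

**(F2)** Extremal weights have multiplicity one. Let $v\ne0$ have extremal weight $w$, and let $\rho$ be a real root. If $(w,\rho)\ge0$, then $x_\rho v=0$. If $(w,\rho)=-1$, then $x_\rho v$ is nonzero and extremal, and it forms an $sl(2)$ doublet with $v$.

Let $x\mapsto x^T$ be the Chevalley anti-involution. The module $\ell_1$ has a positive definite form with $(xu,v)_0=(u,x^Tv)_0$, for which distinct weight spaces are orthogonal [22, Thm. 11.7]. The Lorentzian versions, on root and weight spaces, are

$$
x^\dagger=(-1)^{n_0}x^T,\qquad\langle u,v\rangle=(-1)^{q_0}(u,v)_0. \tag{A.2}
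$$

They satisfy $\langle xu,v\rangle=\langle u,x^\dagger v\rangle$. The space $\mathfrak k_\rho$ consists of the elements $x-x^\dagger$ with $x$ in the root space of $\rho$. Each level is finite dimensional, so Lorentz transformations act on $\mathfrak k$ and $\ell_1$ level by level.

## Appendix B Commuting self-adjoint matrices

Let $\varpi$ be a symplectic form on $\mathbb C^8$. The self-adjoint operators with image in a subspace $L$ form the space $\Lambda^2L$, spanned by

$$
x\wedge y:\ v\mapsto x\,\varpi(y,v)-y\,\varpi(x,v),\qquad x,y\in L .
$$

The following lemma belongs to the Schur–Mal'cev theory of abelian subspaces (see [23] for symmetric pairs). We include a direct proof and claim no novelty for it.

**Lemma.** *A six-dimensional space $\mathcal T$ of traceless self-adjoint operators is commutative if and only if $\mathcal T=\Lambda^2L$ for a Lagrangian subspace $L$.*

*Proof.* If $L$ is Lagrangian, elements of $\Lambda^2L$ annihilate $L$, so all their products vanish.

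Conversely, let $\mathcal A$ be the unital algebra generated by a commutative $\mathcal T$. It consists of self-adjoint operators, and $\dim\mathcal A\ge7$. Its primitive idempotents split $\mathbb C^8$ into orthogonal symplectic blocks. On a block $V$ of dimension $2n$, the algebra is $\mathcal A_V=\mathbb C1\oplus\mathcal R$ with $\mathcal R$ nilpotent.

A self-adjoint operator $a$ satisfies $\varpi(v,av)=0$. Hence each subspace $\mathcal A_Vv$ is isotropic. Choose a generic $v$, so that $v\notin\mathcal RV$ and $r=\dim\mathcal A_Vv\le n$ is maximal.

Suppose $av=0$. Then $a\in\mathcal R$. We also have $aw\in\mathcal A_Vv$ for all $w$, since otherwise $\mathcal A_V(v+sw)$ would have dimension greater than $r$ for small $s\neq0$. The image of $a$ therefore lies in $\mathcal A_Vv\cap\mathcal RV=\mathcal Rv$, which has dimension $r-1$. So the annihilator of $v$ lies in $\Lambda^2(\mathcal Rv)$, and

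$$
\dim\mathcal A_V\le r+\binom{r-1}2=1+\binom r2\le1+\binom n2 .
$$

With two or more blocks this gives $\dim\mathcal A\le5$. There is thus a single block, $r=4$, and $\Lambda^2(\mathcal Rv)\subset\mathcal A$ for every generic $v$.

Let $a\in\mathcal R$, and let $x,y\in\mathcal Rv$ be independent. The relation $[a,x\wedge y]=0$ is equivalent to $(ax)\,y=(ay)\,x$ in the symmetric algebra of $\mathbb C^8$. Hence $ax$ is proportional to $x$, and it vanishes because $a$ is nilpotent. Thus $\mathcal R^2v=0$ for generic $v$, and so $\mathcal R^2=0$.

It follows that $L=\mathcal R\,\mathbb C^8$ is isotropic. Tracelessness gives $\mathcal T\subset\mathcal R\subset\Lambda^2L$. Since $\dim\mathcal T=6$, the subspace $L$ is Lagrangian and $\mathcal T=\Lambda^2L$. ∎
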